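\documentclass[10pt,a4paper]{article}
\usepackage[margin=24mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\title{Sign matrices attaining Ehlich's determinant bound\\[2pt]
asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
We show that Ehlich's upper bound for the determinant of a $\pm1$ matrix of
order $n\equiv3\pmod4$ is asymptotically sharp. We construct matrices whose
determinant exceeds $1-3/n$ times the bound, for a sequence of orders that
begins with $20415$ and in which the ratio of consecutive terms tends to $1$.
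For all large orders in this sequence, deleting three rows leaves an
$(n-3)\times n$ weighing design that is exactly $D$-optimal.
\end{abstract}

\section{Introduction}

Hadamard's maximal determinant problem asks for the largest determinant $D(n)$
of a matrix of order $n$ with entries $\pm1$. Each residue class modulo $4$ has
its own classical upper bound, and for $n\equiv0,1,2$ that bound is attained
infinitely often~\cite{survey,brouwer,kks}. For $n\equiv3$ the bound is
Ehlich's, from 1964~\cite{ehlich}. The best infinite family known to us, due to
Browne, Egan, Hegarty and \'O~Cath\'ain~\cite{survey}, reaches $0.48$ of it;
the previous constant was $0.34$ (see~\cite{nr,survey}). We raise the constant
to $1$, and so determine the upper limit of $D(n)/n^{n/2}$ in the last residue
class (Corollary~\ref{cor:limit}). The rectangular form of the bound is attained
exactly (Theorem~\ref{thm:designs}). We do not decide whether a square matrix of
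order $n>3$ can attain it exactly; for that question see~\cite{tamura}.

The method shares its use of fibres with Golubyatnikov's construction of strongly regular
graphs~\cite{gol}. There the vertices of given graphs are replaced by fibres,
which are joined according to a function on an abelian group. The given graphs
act only on the vectors that are constant on fibres. The remaining conditions
concern the function alone, and they survive when a plane over a finite field
is adjoined to the group. We replace the given graphs by a singular matrix of
order $28$, which carries all the exceptional singular values that Ehlich's
bound requires. Our joining functions use ideas of Mathon, Dillon and
Mukhopadhyay, credited where they occur.

A \emph{sign matrix} has all entries $\pm1$, and a \emph{Hadamard matrix} is a
square sign matrix with orthogonal rows. We write $I_m$ and $J_m$ for the
identity and all-ones matrices of order $m$, and $\one$ for an all-ones column.
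Fix $n\equiv3\pmod4$ with $n>3$, and put $N=n-3$. For $1\le s\le k\le n$, write
$k=k_1+\dots+k_s$ with parts differing by at most one, and let
\[
 G(k,s)=NI_k+4\operatorname{diag}(J_{k_1},\dots,J_{k_s})-J_k .
\]
With $x_i=k_i/N$, the formula for a perturbation of rank one gives
\begin{equation}\label{block}
 \det G(k,s)=N^k\Bigl(1-\sum_{i=1}^s\frac{x_i}{1+4x_i}\Bigr)
 \prod_{i=1}^s(1+4x_i).
\end{equation}
Ehlich's theorem~\cite{ehlich}, in the form used by Galil and
Kiefer~\cite{gk}, states that every $k\times n$ sign matrix $W$ satisfies
\begin{equation}\label{bound}
 \det WW^{T}\le\max_{1\le s\le k}\det G(k,s),
\end{equation}
and that for $k=n\ge63$ the maximum occurs at $s=7$. Thus \emph{Ehlich's bound}
for $n\ge63$ is
\[
 D(n)\le E(n),\qquad\text{where}\quad E(n)=\sqrt{\det G(n,7)} .
\]

\section{The construction}

Let $Q$ be the matrix of order $7$ whose $(i,j)$ entry is the Legendre symbol
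of $j-i$ modulo $7$. It satisfies $Q^T=-Q$, $Q\one=0$ and $QQ^T=7I_7-J_7$. Put
\[
 C=(J_4-2I_4)\otimes Q+J_4\otimes I_7,\qquad
 U=\begin{pmatrix}1&1&1\\1&-1&-1\\-1&1&-1\\-1&-1&1\end{pmatrix}\otimes\one .
\]
These are sign matrices of sizes $28\times28$ and $28\times3$. We number their
rows, and the columns of $C$, by $\Z_{28}$. The matrix $J_4-2I_4$ is symmetric,
commutes with $J_4$, and has square $4I_4$. Hence
\begin{equation}\label{seed}
 CC^T=C^TC=28I_{28}-4I_4\otimes J_7+4J_4\otimes I_7,\qquad
 UU^T=(4I_4-J_4)\otimes J_7,\qquad U^TU=28I_3 .
\end{equation}
The eigenspaces of $CC^T$ can be read off from~\eqref{seed}.
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
Eigenspace & $\one\otimes\one$ & $\one\otimes\one^\perp$ &
 $\one^\perp\otimes\one^\perp$ & $\one^\perp\otimes\one$\\
\midrule
Eigenvalue & 16 & 44 & 28 & 0\\
Dimension & 1 & 6 & 18 & 3\\
\bottomrule
\end{tabular}
\end{center}
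In particular, the columns of $U$ span the common kernel $K$ of $C$ and $C^T$.

Take an abelian group $X$ of order $h^2$ and a function $F$ that assigns to
each $x\in X$ a sign matrix $F(x)$ of order $28$. Put $N=28h^2$ and $n=N+3$.
Define a matrix $M$, with rows and columns indexed by $\Z_{28}\times X$, and a
sign matrix $R$ of order $n$ by
\[
 M_{(i,x),(j,y)}=F(y-x)_{ij},\qquad
 R=\begin{pmatrix}M&U\otimes\one\\(U\otimes\one)^T&J_3\end{pmatrix}.
\]
The fibres are the sets $\{i\}\times X$. For a scalar or matrix function $f$ on
$X$ and a character $\psi$ of $X$, write
$\widehat f(\psi)=\sum_{x\in X}f(x)\psi(x)$.

\section{A criterion for the block structure}

\begin{theorem}\label{thm:criterion}
Suppose that $F$ has the following two properties.
\begin{enumerate}
\item\label{cond:sum} $\sum_{x\in X}F(x)=hC$.
\item\label{cond:char} $\widehat F(\psi)\widehat F(\psi)^*=NI_{28}$ for every
nontrivial character $\psi$ of $X$.
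\end{enumerate}
Then the first $N$ rows of $R$, suitably ordered, have Gram matrix $G(N,7)$, and
\begin{equation}\label{det}
 |\det R|=\gamma\,(n-3)^{n/2},\qquad\text{where}\quad
 \gamma=\frac{2\cdot11^3}{7^{7/2}} .
\end{equation}
If $h>1$, then $|\det R|>(1-3/n)E(n)$.
\end{theorem}

\begin{proof}
For $w\in\mathbb C^{28}$ we have
$M(w\otimes\psi)=(\widehat F(\psi)w)\otimes\psi$. The spaces
$\mathbb C^{28}\otimes\psi$ are mutually orthogonal and span $\mathbb C^N$.
So $MM^T$ acts as $h^2CC^T$ on the space belonging to the trivial character,
and as the scalar $N$ on all the others. That is,
\[
 MM^T=NI_N+(CC^T-28I_{28})\otimes J_{h^2}.
\]
By~\eqref{seed}, the Gram matrix of the first $N$ rows of $R$ is
\[
 MM^T+UU^T\otimes J_{h^2}=NI_N+(4J_4\otimes I_7-J_{28})\otimes J_{h^2}.
\]
Sorting the rows by their coordinate in the tensor factor of order $7$ turns
this into $G(N,7)$.

The same decomposition shows that $R$ is unitarily similar to the direct sum
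of the matrices $\widehat F(\psi)$, for $\psi$ nontrivial, and the matrix
\[
 R_0=\begin{pmatrix}hC&hU\\hU^T&J_3\end{pmatrix}.
\]
The matrix $C$ vanishes on $K$ and preserves $K^\perp$, and the columns of
$U/\sqrt{28}$ form an orthonormal basis of $K$. Therefore $R_0$ is orthogonally
similar to
\[
 hC|_{K^\perp}\ \oplus\
 \begin{pmatrix}0&\sqrt N\,I_3\\ \sqrt N\,I_3&J_3\end{pmatrix}.
\]
The table of eigenvalues gives
\[
 (\det R_0)^2=h^{50}\cdot16\cdot44^6\cdot28^{18}\cdot N^6
 =\frac47\Bigl(\frac{11}7\Bigr)^6N^{31}=\gamma^2N^{31}.
\]
Each of the other $h^2-1$ summands contributes the factor $N^{28}$ to
$|\det R|^2$. Since $28(h^2-1)+31=n$, we obtain~\eqref{det}.

Now let $h>1$, so that $n\ge63$, and write $N=7r$. The matrix $G(n,7)$ has four
blocks of size $r$ and three of size $r+1$. Formula~\eqref{block} gives
\[
 E(n)^2=N^n\,\frac{44r-5}{11(11r+4)}
 \Bigl(\frac{11}7\Bigr)^4\Bigl(\frac{11r+4}{7r}\Bigr)^3
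 =\gamma^2N^n\Bigl(1+\frac4{11r}\Bigr)^2\Bigl(1-\frac5{44r}\Bigr).
\]
Hence $|\det R|/E(n)>1-4/(11r)>1-3/n$, the last step because $4(7r+3)<33r$.
\end{proof}

\section{A matrix of order 20415}\label{sec:first}

For the trivial group, $F=C$ gives a matrix of order $31$, for which we claim
no novelty. To go further we use the blocks from Mathon's construction of
conference matrices~\cite{mathon,sw}.

Put $q=27$, so that the plane $\F_q^2$ has $28$ directions. Choose pairwise
non-proportional nonzero linear forms $\ell_t$ on this plane, for
$t\in\Z_{28}$. Let $\chi$ be the quadratic character of $\F_q$, with
$\chi(0)=0$, let $\delta$ be the indicator function of $0$, and let $\omega$ be
a nontrivial additive character. Since $q\equiv3\pmod4$, the Gauss sum
$g=\sum_u\chi(u)\omega(u)$ satisfies
\begin{equation}\label{gauss}
 g^2=-q,\qquad \sum_{u\in\F_q}\chi(u)\omega(\alpha u)=g\chi(\alpha)
 \quad(\alpha\in\F_q).
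\end{equation}

Take $X=\F_q^2$ and $h=q$, and set
\[
 y_t(x)=\delta(\ell_t(x))+\chi(\ell_t(x)),\qquad
 F(x)_{ij}=C_{ij}\,y_{i+j}(x).
\]
Each $y_t$ takes the values $\pm1$ and has sum $q$, which gives
condition~\ref{cond:sum}. A nontrivial character is
$\psi(x)=\omega(\alpha\ell_t(x))$ for a unique $t$ and a unique $\alpha\ne0$.
Then $\widehat y_t(\psi)=q(1+g\chi(\alpha))$, and $\widehat y_{t'}(\psi)=0$ for
$t'\ne t$. So $\widehat F(\psi)$ is a monomial matrix whose nonzero entries have
squared modulus $q^2(q+1)=N$. This is condition~\ref{cond:char}. We obtain a
sign matrix of order $28\cdot27^2+3=20415$ with
$|\det R|>0.9998\,E(20415)$.

\section{Sums of Hadamard matrices}

Planes of characteristic $2$ can also be used. For them we first write $C$ as a
sum of Hadamard matrices.

\begin{lemma}\label{lem:sum}
Let $m\ge4$ be the order of a Hadamard matrix, and let $B$ be a sign matrix of
order $m$ with an even number of entries $-1$ in every row and every column.
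Then $B$ is a sum of exactly $d$ Hadamard matrices for every odd
$d\ge2(m-1)^2+1$.
\end{lemma}

\begin{proof}
Call a matrix of order $m$ \emph{elementary} if its entries are $\pm2$ on one
$2\times2$ submatrix and $0$ elsewhere. We claim that every elementary matrix
is a sum of four Hadamard matrices. Choose a Hadamard matrix $H$ with upper left
corner $H_2=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Let
$P=P_0\oplus I_{m-2}$, where $P_0$ is a signed permutation matrix of order $2$.
Then
\[
 (I_m-P)H(I_m-P)=H-PH-HP+PHP
\]
is a sum of four Hadamard matrices. It vanishes outside the upper left corner,
where it equals $(I_2-P_0)H_2(I_2-P_0)$. This corner is $2J_2$ for
$P_0=\left(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right)$ and $2H_2$ for
$P_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Every sign
matrix of order $2$ arises from $J_2$ or $H_2$ by negating rows and columns.
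Negating and permuting rows and columns preserves the class of Hadamard
matrices, so the claim follows.

Let $H_0$ be a Hadamard matrix whose first row and column are all ones. Since
$4\mid m$, both $H_0$ and $-H_0$ have an even number of entries $-1$ in every
row and column. One of the two differs from $B$ in at most $(m-1)^2/2$ positions
$(i,j)$ with $i,j\ge2$. Start from that one and, for each such position, negate
the four entries in rows $1,i$ and columns $1,j$. Each step adds an elementary
matrix and preserves all row and column parities. The result agrees with $B$
outside the first row and column, and the parities force it to agree there too.
Thus $B$ is a sum of an odd number, at most $2(m-1)^2+1$, of Hadamard matrices.
Adding pairs $H_0,-H_0$ brings the number up to $d$.
\end{proof}

The next lemma is a matrix version of Dillon's partial spread construction of
bent functions~\cite{dillon}.

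\begin{lemma}\label{lem:binary}
Let $a=0$ or $a\ge11$. There are an abelian group $X_1$ of order $4^a$ and a
function $F_1$ on $X_1$ that satisfies the conditions of
Theorem~\ref{thm:criterion}, such that every entry of every matrix
$\widehat F_1(\psi)$ is $\pm2^a$.
\end{lemma}

\begin{proof}
For $a=0$ take $F_1=C$. Let $a\ge11$ and $h=2^a$. Every row and column of $C$
has sum $4$, and so has twelve entries $-1$. Paley's construction gives a
Hadamard matrix of order $28$, and $h+1\ge2\cdot27^2+1$. By
Lemma~\ref{lem:sum} we may write $C=A_0+\dots+A_h$ with Hadamard matrices $A_t$.

Let $X_1=\F_h^2$, with one-dimensional subspaces $L_0,\dots,L_h$, and put
\[
 F_1(x)=\sum_{t:\ x\in L_t}A_t .
\]
This is $C$ at the origin and a single $A_t$ at every other point, so it is
always a sign matrix. Its sum over $X_1$ is $h\sum_tA_t=hC$. A nontrivial
character $\psi$ is trivial on exactly one subspace $L_t$, and then
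$\widehat F_1(\psi)=hA_t$.
\end{proof}

\section{Iteration and infinite families}

We return to $q=27$ and iterate the construction of Section~\ref{sec:first}.
Each function $y_t$ now needs a companion $z_t$. For a single pair, the step
below amounts to two steps of a recursion going back to
Mukhopadhyay~\cite{mukh}; see also~\cite{fks}. We run it in all $q+1$ directions
at once. For $q=3$, functions like the $y_t$ were constructed by
Turyn~\cite{turyn}.

\begin{lemma}\label{lem:ternary}
Let $b\ge0$, $h=q^b$ and $X_2=\F_q^{2b}$. There are functions
$y_t,z_t\colon X_2\to\{\pm1\}$ for $t\in\Z_{28}$, each with sum $h$, and a
partition of the nontrivial characters of $X_2$ into sets $S_t$, such that for
every nontrivial $\psi$
\begin{equation}\label{pair}
 \bigl(|\widehat y_t(\psi)|^2,\ |\widehat z_t(\psi)|^2\bigr)=
 \begin{cases}
 \bigl((q+1)h^2,\ 0\bigr),&\psi\in S_t,\\
 \bigl(0,\ (q+1)h^2/q\bigr),&\psi\notin S_t.
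 \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For $b=0$ take $y_t=z_t=1$ and $S_t=\varnothing$. Assume the statement for $b$.
For every character $\psi$ of $X_2$ and either sign,
\begin{equation}\label{flat}
 |\widehat y_t(\psi)\pm g\,\widehat z_t(\psi)|^2=(q+1)h^2 .
\end{equation}
For nontrivial $\psi$ this follows from~\eqref{pair}. For trivial $\psi$ it
holds because $g$ is purely imaginary and $|g|^2=q$.

Let $X_2'=\F_q^2\times X_2$ and $h'=qh$. Fix $t$, and choose linear coordinates
$(u,v)$ on the plane with $u=\ell_t$. Define
\begin{align*}
 y'_t(u,v,x)&=\delta(u)\,y_t(x)+\chi(u)\,z_t(x),\\
 z'_t(u,v,x)&=\delta(u)\chi(v)\,y_t(x)+\bigl(\delta(v)+\chi(uv)\bigr)z_t(x).
\end{align*}
Both functions take the values $\pm1$. Write $(\alpha,\beta,\psi)$ for the
character $\omega(\alpha u+\beta v)\psi(x)$. From~\eqref{gauss} we find the
following transforms.
\begin{center}
\renewcommand{\arraystretch}{1.3}
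\begin{tabular}{@{}lcc@{}}
\toprule
Character $(\alpha,\beta,\psi)$ & Transform of $y'_t$ & Transform of $z'_t$\\
\midrule
$\alpha=0,\ \beta=0$ & $q\,\widehat y_t(\psi)$ & $q\,\widehat z_t(\psi)$\\
$\alpha\ne0,\ \beta=0$ &
 $q\bigl(\widehat y_t(\psi)+g\chi(\alpha)\widehat z_t(\psi)\bigr)$ & $0$\\
$\alpha=0,\ \beta\ne0$ & $0$ &
 $g\chi(\beta)\bigl(\widehat y_t(\psi)-g\chi(\beta)\widehat z_t(\psi)\bigr)$\\
$\alpha\ne0,\ \beta\ne0$ & $0$ &
 $g\chi(\beta)\bigl(\widehat y_t(\psi)+g\chi(\alpha)\widehat z_t(\psi)\bigr)$\\
\bottomrule
\end{tabular}
\end{center}
Let $S'_t$ consist of the characters in the second row, together with the
characters $(0,0,\psi)$ for $\psi\in S_t$. Every nontrivial character of the
plane factors through exactly one $\ell_t$, so the sets $S'_t$ partition the
nontrivial characters of $X'_2$.

The first row shows that $y'_t$ and $z'_t$ have sum $h'$, and it
gives~\eqref{pair} for the characters $(0,0,\psi)$. By~\eqref{flat}, the nonzero
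entry of the second row has squared modulus $(q+1)(h')^2$. The nonzero entries
of the last two rows have squared modulus $q(q+1)h^2=(q+1)(h')^2/q$. This
proves~\eqref{pair} for $b+1$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n=28\cdot4^a\cdot729^b+3$, where $b\ge0$ and either $a=0$ or $a\ge11$.
There is a sign matrix $R$ of order $n$ with $|\det R|=\gamma(n-3)^{n/2}$, in
which $n-3$ rows have Gram matrix $G(n-3,7)$. If $n>31$, then
$|\det R|>(1-3/n)E(n)$.
\end{theorem}

\begin{proof}
Take $X_1,F_1$ from Lemma~\ref{lem:binary} and $X_2,y_t,S_t$ from
Lemma~\ref{lem:ternary}. On $X=X_1\times X_2$, with $h=2^aq^b$, put
\[
 F(x_1,x_2)_{ij}=F_1(x_1)_{ij}\,y_{i+j}(x_2).
\]
Then $\widehat F(\psi_1,\psi_2)_{ij}
=\widehat F_1(\psi_1)_{ij}\,\widehat y_{i+j}(\psi_2)$. If $\psi_2$ is trivial,
this matrix is $q^b\widehat F_1(\psi_1)$. That gives condition~\ref{cond:sum},
and also condition~\ref{cond:char} for these characters. If $\psi_2\in S_t$, the
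nonzero entries are those with $i+j=t$, and each has squared modulus
$4^a\cdot28q^{2b}=N$. So condition~\ref{cond:char} holds here too, and
Theorem~\ref{thm:criterion} applies.
\end{proof}

Let $n_1=20415<n_2<\cdots$ be the orders greater than $31$ in
Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:limit}
We have $D(n_j)/E(n_j)\to1$ and $n_{j+1}/n_j\to1$. In particular,
\[
 \limsup_{n\to\infty,\ n\equiv3\ (\mathrm{mod}\ 4)}\frac{D(n)}{n^{n/2}}
 =\frac{2\cdot11^3}{7^{7/2}e^{3/2}}=0.6545\ldots
\]
\end{corollary}

\begin{proof}
The first limit follows from Theorem~\ref{thm:main} and Ehlich's bound. In
$G(n,7)$ every $x_i$ tends to $1/7$. So~\eqref{block} gives
$E(n)\sim\gamma(n-3)^{n/2}\sim\gamma e^{-3/2}n^{n/2}$, which yields the
displayed value.

Let $\eta>0$. As $\log_4729$ is irrational, there is $b_0$ such that the numbers
$b\log_4729$ with $0\le b\le b_0$ meet every arc of length $\eta$ in
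$\mathbb R/\Z$. The numbers $a+b\log_4729$ with $a\ge11$ and $0\le b\le b_0$
then meet every interval of length $\eta$ beyond some point. Hence
$n_{j+1}/n_j\to1$.
\end{proof}

\section{Optimal weighing designs}

A $k\times n$ sign matrix $W$ is a \emph{$D$-optimal weighing design} if it
maximises $\det WW^T$. For $n\equiv3\pmod4$ and $k\le(n+5)/2$, Galil and
Kiefer~\cite{gk} obtained such designs from Hadamard matrices of order $n+1$.
We know of no earlier infinite family in this residue class with $k/n\to1$.

\begin{theorem}\label{thm:designs}
There is an absolute constant $\eps>0$ with the following property. If $n=n_j$
is sufficiently large and $(1-\eps)n\le k\le n-3$, then some $k$ rows of the
matrix $R$ in Theorem~\ref{thm:main} attain equality in~\eqref{bound}, and so
form a $D$-optimal weighing design.
\end{theorem}

\begin{proof}
Choose $k$ rows as evenly as possible from the seven blocks of $G(N,7)$. Their
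Gram matrix is $G(k,7)$. It remains to show that
$\Phi(k,s)=N^{-k}\det G(k,s)$ is largest at $s=7$.

For fixed $s$, as $N\to\infty$ and $k/N\to1$, formula~\eqref{block} gives
\[
 \Phi(k,s)\to\varphi(s)=\frac4s\Bigl(1+\frac4s\Bigr)^{s-1}.
\]
For real $s>0$ we have
\[
 (\log\varphi)'(s)=\log\Bigl(1+\frac4s\Bigr)-\frac5{s+4},\qquad
 (\log\varphi)''(s)=\frac{s-16}{s(s+4)^2}.
\]
The first derivative decreases up to $s=16$ and then increases to $0$. So it
changes sign only once, from positive to negative. Since
\[
 \varphi(6)=8.57\ldots,\qquad\varphi(7)=8.60\ldots,\qquad\varphi(8)=8.54\ldots,
\]
we have $\varphi(s)<\varphi(7)$ for every positive integer $s\ne7$.

Consequently, for small enough $\eps\le1/100$ and large enough $N\ge1000$, we
have $\Phi(k,7)>8$ and $\Phi(k,s)\le\Phi(k,7)$ for all $s<40$. For $s\ge40$,
every $x_i$ is at most $1/40+1/N\le0.026$, and $0.99\le\sum_ix_i\le1$.
Then~\eqref{block} gives
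\[
 \Phi(k,s)\le e^4\Bigl(1-\frac{0.99}{1.104}\Bigr)<6<\Phi(k,7).\qedhere
\]
\end{proof}

\end{document}
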